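\documentclass[11pt,twoside]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\E{\mathsf{E}}
\def\G{\Gamma}
\def\FF{\widehat}
\def\la{\lambda}

\title{Short proofs of bounds for shifted subgroups\\ and for Heilbronn's exponential sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small We give short self--contained proofs of the two main theorems of Shkredov, Solodkova and Vyugin. Their bound for an intersection of shifted subgroups of $\F_p^*$ is obtained by counting the zeros of one explicit Wronskian. Their bound for the fourth moment of Heilbronn's sum is obtained from Stepanov's method and one Cauchy--Schwarz lemma, used twice. This argument also lowers the exponent $58/13$ to $107/24$.}

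\section{Introduction}

Let $p$ be an odd prime and let $G$ be a subgroup of $\F_p^*$ which is not too large. A.~Garcia and J.~F.~Voloch \cite{GV} showed that $G$ has $O(|G|^{2/3})$ elements in common with any of its nonzero shifts. D.~R.~Heath--Brown and S.~V.~Konyagin \cite{HK} brought Stepanov's method to this question, and I.~V.~Vyugin and I.~D.~Shkredov \cite{VS} treated several shifts. The case of different subgroups is the first main result of the paper of I.~D.~Shkredov, E.~V.~Solodkova and I.~V.~Vyugin \cite{SSV}. We prove it in the following form.

\begin{theorem}\label{t:shifts}
Let $k\ge1$, let $G_0,\dots,G_k$ be subgroups of $\F_p^*$, and let $\mu_1,\dots,\mu_k\in\F_p^*$ be distinct. Put $T=(|G_0|\cdots|G_k|)^{\frac1{2k+1}}$ and assume that
\begin{equation}\label{f:hyp}
(k+2)T^2<p\,,\qquad |G_j|<\frac{T^2}{2(k+3)}\quad (j=0,\dots,k)\,.
\end{equation}
Then
$$
|G_0\cap(G_1+\mu_1)\cap\dots\cap(G_k+\mu_k)|\le 6\sqrt k\,(k+1)\,T\le 4k(k+2)\,T\,.
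$$
\end{theorem}

Theorem 2 of \cite{SSV} gives the bound $4k(k+2)T$ under (\ref{f:hyp}) and several further conditions.

The second main result of \cite{SSV} concerns Heilbronn's sum and Heilbronn's subgroup,
$$
S(a)=\sum_{n=1}^p e^{2\pi i an^p/p^2}\,,\qquad \G=\{n^p ~:~ 1\le n\le p-1\}\subseteq\Z/p^2\Z\,.
$$
Let $\E(\G)$ be the number of solutions of $a+b=c+d$ in $\G$. After the pioneering work \cite{H}, the estimate $\E(\G)\ll p^{5/2}$ was proved in \cite{HK}, and the exponent was first lowered in \cite{S1}. Theorems 24 and 4 of \cite{SSV} state that
\begin{equation}\label{f:old}
\E(\G)\ll p^{\frac{32}{13}}\log^{\frac{14}{13}}p\,,\qquad
\sum_{a \bmod p^2}|S(a)|^4\ll p^{\frac{58}{13}}\log^{\frac{14}{13}}p\,.
\end{equation}
Our proof gives slightly more.

\begin{theorem}\label{t:main}
We have
$$
\E(\G)\ll p^{\frac{59}{24}}\log^{\frac{13}{24}}p\,,\qquad
\sum_{a \bmod p^2}|S(a)|^4\ll p^{\frac{107}{24}}\log^{\frac{13}{24}}p\,.
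$$
\end{theorem}

Since $\frac{59}{24}=\frac{32}{13}-\frac1{312}$, this contains (\ref{f:old}).

Let us say where the simplifications come from and what is borrowed.

In \cite{VS}, \cite{SSV} and the later paper \cite{V}, intersections are bounded by an auxiliary polynomial found from a linear system. An induction involving a Wronskian then shows that this polynomial is nonzero. We take the Wronskian itself as the auxiliary polynomial. Its multiple zeros are visible at once, so the linear system and the induction disappear. The closest earlier argument is that of P.~Corvaja and U.~Zannier \cite{CZ}, who bounded the common zeros of two functions $u-1$, $v-1$ by means of a Wronskian. Our treatment of a minimal linear relation follows the idea of \cite{BM} and \cite{Vol}.

As in \cite{SSV}, we prove Theorem \ref{t:main} by bounding the third energy of $\G$ and then counting weighted triples in $\G$. Let $r(x)$ be the number of representations of $x$ as a difference of two elements of $\G$. In \cite{SSV} the count needs a quoted eigenvalue lemma, two dyadic decompositions of $r$, the removal of diagonal and unpopular terms, and bounds for the Fourier coefficients of the level sets of $r$, optimized over the level. Our observation is that it is better not to decompose. The whole function $r^2$ has a nonnegative Fourier transform, a property which level sets need not have. Thanks to this, the main sum is bounded in one line, (\ref{f:key}), by the third energy and the largest nontrivial Fourier coefficient of $\G$. The same count of triples bounds that coefficient too.

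The count of triples is due to Shkredov, and so is its application to individual sums \cite{S2}. The weight $\sqrt r$ and the resulting inequality (\ref{f:E8}) come from B.~Murphy, M.~Rudnev, I.~D.~Shkredov and Yu.~N.~Shteinikov \cite[Section 5.3]{MRSS}, who go on to estimate the same main sum through level sets and collinear triples. Elementary substitutes for the eigenvalue method were given in \cite{O} and \cite{B}. Section \ref{sec:stepanov} is a compact version of the argument of \cite{H}, \cite{HK}. It is included so that no result from these papers has to be assumed.

\section{Definitions}

For $g_1,\dots,g_n\in\F_p[X]$ the Wronskian is
$W(g_1,\dots,g_n)=\det\big(g_j^{(m)}\big)_{0\le m<n,\,1\le j\le n}$.
It is multilinear and alternating over $\F_p$. Hence the Wronskians of two bases of one space differ by a nonzero constant factor.

For a function $g$ on $\Z/p^2\Z$ put $\FF g(\xi)=\sum_x g(x)e^{2\pi i\xi x/p^2}$. We identify $\G$ with its indicator function, so that $S(a)=1+\FF\G(a)$. Write
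$$
t=|\G|=p-1\,,\qquad r(x)=|\{(a,b)\in\G^2 ~:~ a-b=x\}|\,,\qquad \E_q=\sum_x r(x)^q\,,
$$
and $\E=\E_2=\E(\G)$. A function $g$ is called {\it invariant} if $g(\gamma x)=g(x)$ for all $\gamma\in\G$ and all $x$. Such a function is even, because $-1\in\G$. The functions $r$ and $\FF\G$ are real and invariant, and $\FF r=\FF\G^2$. All constants implied by $\ll$ are absolute.

\section{Intersections of shifted subgroups of $\F_p^*$}

Put $\mu_0=0$, $t_i=|G_i|$, $Q=\prod_{i=0}^k(X-\mu_i)$, and let $\Omega$ be the intersection in Theorem \ref{t:shifts}. Given positive integers $B_0,\dots,B_k$, let $\mathcal Z$ be the set of the $N=B_0\cdots B_k$ products
$$
\prod_{i=0}^k(X-\mu_i)^{a_it_i}\,,\qquad 0\le a_i<B_i\,.
$$
All of them equal $1$ on $\Omega$, and all of them divide the largest one, which we call $L$. We start with three standard facts (compare \cite{VS}).

\begin{lemma}\label{l:W}
{\rm (a)} If $g_1,\dots,g_n\in\F_p[X]$ are linearly independent and have degrees less than $p$, then $W(g_1,\dots,g_n)\ne0$.

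{\rm (b)} $W(hg_1,\dots,hg_n)=h^nW(g_1,\dots,g_n)$ for any polynomials $h,g_1,\dots,g_n$.

{\rm (c)} If $z_1,\dots,z_n\in\mathcal Z$, then $W(z_1,\dots,z_n)=z_1\cdots z_n\,Q^{-\binom n2}R$, where $R$ is a polynomial of degree at most $k\binom n2$.
\end{lemma}

\begin{proof}
(a) Pass to a basis of monic polynomials with distinct degrees $d_j<p$. The coefficient of $X^{\sum d_j-\binom n2}$ in its Wronskian is the Vandermonde determinant $\prod_{i<j}(d_j-d_i)\neq0$.

(b) Apply Leibniz's rule and row operations.

(c) For $z\in\mathcal Z$ the function $Q^mz^{(m)}/z$ is a polynomial of degree at most $km$. Take $z_j$ out of column $j$ and $Q^{-m}$ out of row $m$.
\end{proof}

\begin{proposition}\label{p:shifts}
Suppose that $N\ge2$, $\deg L<p$, and $B_it_i\ge kN^2$ for all $i$. Then
$$
|\Omega|\le\frac{\deg L}{N-1}+\frac{kN}2\,.
$$
\end{proposition}

\begin{proof}
Given $z_0,\dots,z_n\in\mathcal Z$, let $W_j$ be the Wronskian of this list with $z_j$ omitted. By Lemma \ref{l:W}(c),
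\begin{equation}\label{f:Wj}
W_j=\frac{z_0\cdots z_n}{Q^{\binom n2}}\cdot\frac{R_j}{z_j}\,,\qquad \deg R_j\le k\binom n2\,.
\end{equation}

We first check that $\mathcal Z$ is linearly independent. Otherwise take a minimal dependent subset $z_0,\dots,z_n$; here $n\ge1$. Any $n$ of its members form a basis of its span, so the $W_j$ are nonzero and proportional. By (\ref{f:Wj}), $z_j/z_l$ is a constant multiple of $R_j/R_l$. Choose $i$ such that the exponent $a_i$ is not constant on the subset, and let $w\ge1$ be the difference between its largest and smallest values. Comparing orders at $\mu_i$, we get $wt_i\le k\binom n2$. But $n+1\le N$ and $n+1\le(w+1)N/B_i\le2wN/B_i$, so
$$
k\binom n2<\frac{k(n+1)^2}{2}\le\frac{kwN^2}{B_i}\le wt_i\,,
$$
a contradiction.

Now let $z_0=1,z_1,\dots,z_n$ be all of $\mathcal Z$, so that $n=N-1$, and consider
$$
W=W(z_1-1,\dots,z_n-1)=\sum_{j=0}^n\pm W_j\,.
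$$
The second equality holds by multilinearity. By Lemma \ref{l:W}(a) we have $W\ne0$, and by Lemma \ref{l:W}(b) each point of $\Omega$ is a zero of $W$ of order at least $n$. The first factor in (\ref{f:Wj}) has no zeros or poles in $\Omega$, and neither has $L$. So $\sum_j\pm R_jL/z_j$ is a nonzero polynomial vanishing to order at least $n$ on $\Omega$. Hence $n|\Omega|\le\deg L+k\binom n2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:shifts}]
It remains to choose the $B_i$. Put
$$
m=(2k)^{-\frac{k+1}{2k+1}}\,T\,,\qquad \tau=2km^2=(2k)^{-\frac1{2k+1}}\,T^2\,,\qquad B_i=\lfloor\tau/t_i\rfloor\,.
$$
Then $\prod_i(\tau/t_i)=m$. Since $2k\le(4/3)^{2k+1}$, we have $\frac34T^2\le\tau\le T^2$, and (\ref{f:hyp}) gives $t_i/\tau<\frac2{3(k+3)}\le\frac16$. Therefore $B_i\ge6$ and
$$
m\ge N\ge m\Big(1-\sum_i\frac{t_i}\tau\Big)>\frac m3\,.
$$
As $N\ge36$, it follows that $N-1>m/4$. Moreover $\deg L\le(k+1)\tau<p$ and $B_it_i\ge\tau/2\ge kN^2$. By Proposition \ref{p:shifts} and the inequality $m\le T/\sqrt{2k}$,
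$$
|\Omega|\le 8k(k+1)m+\frac{km}2\le\frac{8k+8.5}{\sqrt2}\,\sqrt k\,T\le6\sqrt k\,(k+1)\,T\,.
$$
Finally, $3(k+1)\le2\sqrt k\,(k+2)$ holds for $k=1,2$ by inspection, and for $k\ge3$ because $2\sqrt k>3$.
\end{proof}

\section{Stepanov's method and the third energy}\label{sec:stepanov}

Put
$$
f(X)=\sum_{j=1}^{p-1}\frac{X^j}j\in\F_p[X]\,,\qquad F(u)=|\{x\in\F_p\setminus\{0,1\} ~:~ f(x)=u\}|\,.
$$
Reduction modulo $p$ maps $\G$ bijectively onto $\F_p^*$. So $r$ vanishes at nonzero multiples of $p$, and every unit is uniquely of the form $\gamma(1-pu)$ with $\gamma\in\G$, $u\in\F_p$. The pairs in $\G^2$ with difference $1$ modulo $p$ are $(x^p,(x-1)^p)$, $x\neq0,1$, and the binomial theorem gives $x^p-(x-1)^p\equiv1-pf(x)\pmod{p^2}$. Thus $r(1-pu)=F(u)$ and
\begin{equation}\label{f:E3F}
\E_3=t^3+t\sum_{u\in\F_p}F(u)^3\,.
\end{equation}

The next lemma is due to Heath--Brown \cite{H}; see also \cite{Yu}. V.~Pa\c{s}ol and G.~C.~\c{T}urca\c{s} \cite[Lemmas 10 and 11]{PT} reduce it to Hermite interpolation by an exponential substitution, and they also use the operator $X(1-X)\frac{d}{dX}$ which appears below. We make the reduction by finite differences.

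\begin{lemma}\label{l:indep}
Let $A,B$ be positive integers with $AB\le p$. Then the polynomials $X^af^bX^{pc}$, where $0\le a<A$, $0\le b<B$, $c\ge0$, are linearly independent over $\F_p$.
\end{lemma}

\begin{proof}
Looking at the smallest $c$ in a relation, we see that it suffices to prove independence modulo $X^p$ of the $X^af^b$, or equivalently of the $(1-X)^af^b$.

Let $\nabla\varphi(y)=\varphi(y)-\varphi(y-1)$ act on polynomials $\varphi\in\F_p[y]$ of degree less than $p$. Then $\nabla^p=0$, and $1-\nabla$ is the shift $y\mapsto y-1$. Differentiating Newton's formula
$$
\varphi(y+z)=\sum_{j=0}^{p-1}\frac{z(z+1)\cdots(z+j-1)}{j!}\,\nabla^j\varphi(y)
$$
at $z=0$ shows that $f(\nabla)\varphi=\varphi'$. Hence a relation $\sum c_{ab}(1-X)^af^b\equiv0\pmod{X^p}$ implies $\sum c_{ab}\varphi^{(b)}(-a)=0$ for every $\varphi$. Since $AB\le p$, the values $\varphi^{(b)}(-a)$ can be prescribed arbitrarily, by the Chinese remainder theorem for the moduli $(y+a)^B$. So all $c_{ab}$ are zero.
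\end{proof}

\begin{proposition}[Heath--Brown and Konyagin]\label{p:HK}
For any set $U\subseteq\F_p$ of size $s\ge1$ we have $\sum_{u\in U}F(u)\le36(ps)^{2/3}$. Consequently $\E_3\ll p^3\log p$.
\end{proposition}

\begin{proof}
Put $B=\lceil2(ps)^{1/3}\rceil$ and $A=\lfloor p/B\rfloor$. It is enough to bound the sum by $4B^2$, so we may assume $4B^2<p$. Then $A\ge p/(2B)\ge B$ and $3sA<B^2$.

For $\Phi\in\F_p[X,Y,Z]$ write $\Phi^*=\Phi(X,f(X),X^p)$, and let
$$
\delta=X(1-X)\frac{\partial}{\partial X}+(X-Z)\frac{\partial}{\partial Y}\,.
$$
Since $X(1-X)f'=X-X^p$, we have $(\delta\Phi)^*=X(1-X)(\Phi^*)'$. We look for $\Phi\ne0$, of degrees less than $A,B,B$ in $X,Y,Z$ respectively, such that
\begin{equation}\label{f:system}
(\delta^n\Phi)(X,u,X)=0\quad\mbox{in }\F_p[X]\qquad(0\le n<A,\ u\in U)\,.
\end{equation}
The operator $\delta$ raises the total degree in $X,Z$ by at most one, so the polynomials in (\ref{f:system}) have degrees less than $3A$. We thus have at most $3sA^2<AB^2$ homogeneous linear equations in $AB^2$ unknowns, and $\Phi$ exists. By Lemma \ref{l:indep}, $\Phi^*\ne0$. Also $\deg\Phi^*<2pB$.

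Let $x\in\F_p\setminus\{0,1\}$ and $f(x)\in U$. As $x^p=x$, condition (\ref{f:system}) gives $(\delta^n\Phi)^*(x)=0$ for all $n<A$. The operator $X(1-X)\frac d{dX}$ lowers the order of a zero at $x$ by exactly one when that order lies between $1$ and $p-1$. Hence $\Phi^*$ vanishes at $x$ to order at least $A$, and there are at most $2pB/A\le4B^2$ such $x$.

It follows that the $j$th largest value of $F$ is at most $36p^{2/3}j^{-1/3}$. Now (\ref{f:E3F}) gives the bound for $\E_3$.
\end{proof}

\section{On the fourth moment of Heilbronn's sum}\label{sec:proof}

If $g$ is invariant, then the sum $\sum_{b\in\G}g(a-b)$ is the same for all $a\in\G$. Denote it by $\la(g)$. Averaging over $a$ gives $\la(g)=t^{-1}\sum_xg(x)r(x)$.

\begin{lemma}\label{l:triples}
Let $g,\psi$ be real invariant functions and $\FF\psi\ge0$. Then
$$
\la(g)^4\la(\psi)^2\le\E_3\sum_{x,y}g(x)^2g(y)^2\psi(x-y)^2\,.
$$
\end{lemma}

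\begin{proof}
The symmetric matrix $(\psi(b-c))_{b,c\in\G}$ is positive semidefinite because $\FF\psi\ge0$, and all its row sums equal $\la(\psi)\ge0$. Split a real function $\varphi$ on $\G$ into a constant and a function with sum zero. The cross terms vanish, and so
$$
\sum_{b,c\in\G}\varphi(b)\varphi(c)\psi(b-c)\ge\frac{\la(\psi)}t\Big(\sum_{b\in\G}\varphi(b)\Big)^2\,.
$$
Take $\varphi(b)=g(b-a)$ and sum over $a\in\G$. This gives
$$
\la(g)^2\la(\psi)\le\sum_{a,b,c\in\G}g(b-a)g(c-a)\psi(b-c)=\sum_{x,y}C(x,y)\,g(x)g(y)\psi(x-y)\,,
$$
where $C(x,y)=|\{a\in\G ~:~ a+x,\,a+y\in\G\}|$. Now apply the Cauchy--Schwarz inequality, noting that $\sum_{x,y}C(x,y)^2=\sum_{a,a'\in\G}r(a-a')^2=\E_3$.
\end{proof}

The first application is Shkredov's bound for individual sums \cite{S2}.

\begin{corollary}\label{c:max}
Put $M=(p^2\E_3)^{1/6}$. Then $|\FF\G(\xi)|\le M$ for all $\xi\ne0$.
\end{corollary}

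\begin{proof}
If $p\mid\xi$, then $\FF\G(\xi)=-1$. If $\xi$ is a unit, take $g(x)=\psi(x)=\FF\G(\xi x)$. This is a sum of characters, so $\FF\psi\ge0$. Also $\la(\psi)=t^{-1}\sum_{\gamma\in\G}\FF r(\gamma\xi)=\FF\G(\xi)^2$. By Lemma \ref{l:triples}, a dilation of the variables and orthogonality,
\[
\FF\G(\xi)^{12}\le\E_3\sum_{x,y}\FF r(x)\,\FF r(y)\,\FF r(x-y)=p^4\E_3^2\,.\qedhere
\]
\end{proof}

The second application gives the energy bound.

\begin{proof}[Proof of Theorem \ref{t:main}]
Lemma \ref{l:triples} with $g=\sqrt r$ and $\psi=r$ reads
$$
\E_{3/2}^4\,\E^2\le t^6\,\E_3\,\Sigma\,,\qquad\mbox{where}\quad\Sigma=\sum_{x,y}r(x)r(y)r(x-y)^2\,.
$$
H\"older's inequality gives $\E^3\le\E_{3/2}^2\E_3$, and so
\begin{equation}\label{f:E8}
\E^8\le t^6\,\E_3^3\,\Sigma\,.
\end{equation}
Put $h=r^2$. On the Fourier side,
$$
\Sigma=\frac1{p^2}\sum_\xi\FF h(\xi)\,\FF\G(\xi)^4\,,\qquad
\E_3=\sum_xh(x)r(x)=\frac1{p^2}\sum_\xi\FF h(\xi)\,\FF\G(\xi)^2\,.
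$$
The weights $\FF h(\xi)=p^{-2}\sum_\eta\FF r(\eta)\FF r(\xi-\eta)$ are nonnegative, so we may compare these sums term by term. Using $\FF h(0)=\E$ for $\xi=0$ and Corollary \ref{c:max} for $\xi\ne0$, we obtain
\begin{equation}\label{f:key}
\Sigma\le t^2\E+M^2\E_3\,.
\end{equation}
The first term is the smaller one. Indeed, $\E\le t\,\E_3^{1/2}$ by the Cauchy--Schwarz inequality and $\E_3\ge t^3$, whence $t^2\E\le t^{3/2}\E_3\le M^2\E_3$. Thus (\ref{f:E8}) gives $\E^8\le2t^6M^2\E_3^4$, and after cubing,
\begin{equation}\label{f:final}
\E^{24}\le8\,p^{20}\,\E_3^{13}\,.
\end{equation}
By Proposition \ref{p:HK}, $\E^{24}\ll p^{59}\log^{13}p$. Finally,
\[
\sum_a|S(a)|^4\le8\sum_a\big(1+\FF\G(a)^4\big)=8p^2(1+\E)\ll p^{\frac{107}{24}}\log^{\frac{13}{24}}p\,.\qedhere
\]
\end{proof}

\section{Concluding remarks}

Theorem \ref{t:shifts} holds, with the same proof, for arbitrary cosets $g_iG_i$. One only replaces $X-\mu_i$ by $(X-\mu_i)/g_i$ in the definition of $\mathcal Z$.

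Corollary \ref{c:max} and Proposition \ref{p:HK} also give the estimate $|S(a)|\ll p^{5/6}\log^{1/6}p$ for $p\nmid a$, which is quoted as Theorem 3 in \cite{SSV}. So the individual bound and the fourth moment bound come from the same lemma, and Stepanov's method enters both only through the number $\E_3$.

We have not met (\ref{f:final}) in the literature, but we do not claim that $59/24$ is a record. The appendix of \cite{PT} obtains energy bounds for subgroups of $\G$ with the help of a recent sharp incidence theorem over prime fields, and we have not compared exponents with it. The present proof uses no incidence theorem.

\end{document}
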